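\documentclass[a4paper,11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathscr{Z}}
\newcommand{\step}[1]{\medskip\noindent\emph{\underline{#1}}:}
\newcommand{\pfof}[1]{\bigskip\noindent{\bf Proof of Theorem #1.}}

\begin{document}
\title{The optimal moment condition for uniqueness in\\ Liouville's equation of Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari and Liard proved that a probability solution of Liouville's equation is transported by the flow of the underlying PDE if it lives in a fixed ball of the energy space and if the PDE has unique weak solutions. We consider Hamiltonian equations with a Lipschitz local flow that exists for a time of order $R^{-q}$ on data of size $R$. For these equations we remove both the positivity of the measures and the weak uniqueness assumption, and we replace the ball by the integrability of a weight $\Theta(\|x\|)$. For regularly growing weights the exact condition is $\int^\infty\Theta(R)R^{-q-1}dR=\infty$. When this integral converges, uniqueness fails for a smooth, globally well-posed Hamiltonian system. We also show that a continuous vector field with a unique flow can admit non-unique signed solutions, which answers a question of Bonicatto and Gusev.
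\end{abstract}
{\footnotesize {\it Keywords}: Continuity equation, signed measures, unconditional uniqueness, symplectic flows, Osgood condition.}

\section{Introduction}
If the initial state of a differential equation $\dot x=v(t,x)$ is distributed according to a measure, then its distribution $\mu_t$ at later times solves Liouville's equation
\begin{equation}\label{liouville}
\partial_t\mu_t+\nabla^T(v.\mu_t)=0\,.
\end{equation}
The method of characteristics asserts the converse: every solution of \eqref{liouville} has the form $\mu_t=\Phi(t,s)_\sharp\mu_s$, where $\Phi$ is the flow. In finite dimension, for probability measures and an integrable vector field, this follows from uniqueness for the differential equation by the superposition principle \cite[Chapter 8]{AGS}. For signed measures it holds under an Osgood condition on $v$ \cite{AB}, and it can fail for a discontinuous field with a unique flow \cite{BG}.

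For Hamiltonian PDEs, the same question arises as the last step in the derivation of mean-field and classical limits \cite{AN}. The vector field now maps an energy space $\Z_1$ into its dual $\Z_1'$. In this setting Ammari and Liard \cite[Theorem 2.3]{AL} justified the method of characteristics for locally well-posed equations under three hypotheses:
\begin{enumerate}
\item[(a)] all the $\mu_t$ are concentrated on one ball of $\Z_1$;
\item[(b)] the PDE has at most one solution in $L^\infty(I,\Z_1)$ for each datum;
\item[(c)] the $\mu_t$ are probability measures.
\end{enumerate}
They replaced (a) by a second moment for fields that satisfy a weighted Lipschitz estimate in an intermediate space $\Z_0$ \cite[Theorem 2.4]{AL}. That estimate fails for the cubic Schr\"odinger equation in dimension three.

Later work extended the theory to Borel fields and to Gross--Pitaevskii hierarchies \cite{ALR}, still under (a)--(c). The results of \cite{AFS} do not need (a), but the flow is constructed there under the hypothesis that all mild solutions are unique, including the unbounded ones. There has also been recent progress on unconditional uniqueness for Schr\"odinger equations at critical regularity \cite{CHS,LZ}. It concerns solutions that are locally bounded in the phase space.

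Our aim is to find what remains of (a)--(c) when one uses the Hamiltonian structure. We assume what a subcritical fixed point argument gives: a flow that is Lipschitz on the ball of radius $R$ of $\Z_1$ for a time of order $R^{-q}$. We prove that (b) and (c) can be deleted and that (a) can be replaced by
\[
\int_I\int\Theta\big(\max(1,\|x\|_{\Z_1})\big)\,d|\mu_t|(x)\,dt<\infty\,,\qquad\text{where}\qquad\int_1^\infty\frac{\Theta(R)}{R^{q+1}}\,dR=\infty\,,
\]
subject to mild growth conditions on $\Theta$. One might hope that no moment is needed at all when the equation is globally well posed. We disprove this, and we show that the divergence of the last integral is necessary.

As an illustration, take the equation $i\partial_tu=-\Delta u\pm|u|^2u$ on $\R^3$, with $\Z_1=H^1(\R^3)$. Then $q=4$. Every complex solution of \eqref{liouville} such that
\begin{equation}\label{nlsmoment}
\int_I\int\frac{1+\|u\|_{H^1}^4}{\log(e+\|u\|_{H^1})}\,d|\mu_t|(u)\,dt<\infty
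\end{equation}
is transported by the flow. In the focusing case this includes the assertion that almost no trajectory blows up in $I$. The condition is reminiscent of the logarithmically improved Prodi--Serrin criteria for the Navier--Stokes equations \cite{MS}.

The proof uses three known ideas. The first is the representation of signed solutions by curves that run forward and backward in time. It is due to Ambrosio and Bernard \cite{AB}, after Smirnov \cite{Smi}, and we use the stationary form found in \cite[Lemma 2.2]{CS}. The second is that a symplectic map which is bi-Lipschitz in $\Z_1$ is also Lipschitz in $\Z_1'$. Luo and Zheng \cite{LZ} used this for the cubic equation on $\mathbb T^3$. The third is to compare a bounded weak solution $\gamma$ with a Lipschitz flow by differentiating $\Phi(t,r)\gamma(r)$ in $r$. This is Bressan's error formula \cite{Bre}, and Chen, Holmer and Shen \cite{CHS} applied it to the energy-critical Schr\"odinger equation. These arguments do not cover the curves that we meet, which may be unbounded in $\Z_1$ on every interval. The new ingredient is an induction on scales over the excursions of such a curve (Lemmas \ref{gap} and \ref{short}), together with a counterexample that matches it.

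\emph{Outline}: Section \ref{se.re} contains the statements. Section \ref{se.ex} applies them to Schr\"odinger, Hartree and Klein--Gordon equations. The proofs, including the two counterexamples, are in Section \ref{se.proof}. The appendix records the two measure theoretical results that we quote.

\section{Main Results}\label{se.re}
Let $\Z_1\subset\Z_0\subset\Z_1'$ be a rigged triple of separable complex Hilbert spaces, with norms $\|\cdot\|_1$, $\|\cdot\|_0$ and $\|\cdot\|_{-1}$. The closed ball of radius $R$ in $\Z_1$ is denoted by $B_R$. It is closed in $\Z_1'$. Hence the function
\[
N(x)=\max(1,\|x\|_1)\quad(x\in\Z_1),\qquad N(x)=+\infty\quad(x\in\Z_1'\setminus\Z_1),
\]
is lower semicontinuous on $\Z_1'$. Borel subsets of $\Z_1$ are Borel in $\Z_1'$, by Theorem \ref{LS}. The symplectic form $\omega(a,b)=\mathrm{Im}\langle a,b\rangle_{\Z_0}$ is defined as soon as one argument is in $\Z_1$ and the other in $\Z_1'$, and
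\[
\|a\|_{-1}=\sup\{\omega(a,b):\|b\|_1\le1\}\,.
\]

\medskip
\emph{The initial value problem}: Throughout, $I$ is a bounded open interval, and $v:\R\times\Z_1\to\Z_1'$ is continuous and bounded on bounded sets. We extend $v$ by zero to $\R\times\Z_1'$. A solution of $\dot u=v(t,u)$ on an interval $J$ is \emph{strong} if it belongs to $C(J,\Z_1)\cap C^1(J,\Z_1')$. It is \emph{weak} if it belongs to $L^\infty(J,\Z_1)\cap W^{1,\infty}(J,\Z_1')$. \emph{Weak uniqueness} means that two weak solutions which agree at one time coincide. As in \cite{AL}, the problem is \emph{globally well posed} (GWP) if weak uniqueness holds and every datum has a global strong solution that depends continuously on it.

\begin{dfn}
A flow on a set $\mathscr O\subset I\times\Z_1$ is a family of strong solutions $u:J_u\to\Z_1$, defined on open intervals $J_u\subset I$, whose graphs form a partition of $\mathscr O$. These solutions are called trajectories. We write $\Phi(t,s)x=u(t)$ when $u(s)=x$ and $t\in J_u$.
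\end{dfn}
This definition does not exclude the existence of other solutions. We shall use the following assumptions.
\begin{itemize}
\item[(H)] For each $t\in I$, the map $v(t,\cdot):\Z_1\to\Z_1'$ is Fr\'echet differentiable over $\R$. The differential $Dv$ is bounded on bounded subsets of $I\times\Z_1$, and
\[
\omega(Dv(t,x)a,b)=\omega(Dv(t,x)b,a)\qquad\text{for all }a,b\in\Z_1\,.
\]
\item[(L)] There are a flow on $I\times\Z_1$ and constants $q,c>0$, $L\ge2$ with the following property. If $R\ge1$, $x,y\in B_R$, $s,t\in I$ and $|t-s|\le cR^{-q}$, then $\Phi(t,s)x$ is defined,
\[
\|\Phi(t,s)x\|_1\le LR\,,\qquad\|\Phi(t,s)x-\Phi(t,s)y\|_1\le L\|x-y\|_1\,.
\]
\item[(V)] There are $p\ge0$ and $C_v>0$ such that $\|v(t,x)\|_{-1}\le C_vN(x)^p$ on $I\times\Z_1$.
\end{itemize}
Assumption (H) says that the field is Hamiltonian. If $v=-i\partial_{\bar z}h$ with $h(t,\cdot)\in C^2(\Z_1,\R)$, then $\omega(Dv\,a,b)=\frac12D^2h[a,b]$, which is symmetric. Note also that (L) remains true when $q$ is increased.

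\medskip
\emph{The Liouville equation}: Fix an orthonormal basis of the real Hilbert space $\Z_1'$, and let $\pi^n:\Z_1'\to\R^n$ give the first $n$ coordinates.

\begin{dfn}
A family $(\mu_t)_{t\in I}$ of finite complex Borel measures on $\Z_1'$ is a solution of Liouville's equation if the following hold for all $n$.
\begin{itemize}
\item[(i)] The map $t\mapsto\int\psi\circ\pi^n\,d\mu_t$ is continuous for every $\psi\in C_0^\infty(\R^n)$.
\item[(ii)] $|\mu_t|$ is concentrated on $\Z_1$ for a.e.\ $t$, and $\int_I\int(1+\|v(t,x)\|_{-1})\,d|\mu_t|\,dt<\infty$.
\item[(iii)] $\int_I\int(\partial_t\varphi+D\varphi[v])\,d\mu_t\,dt=0$ for $\varphi(t,x)=\psi(t,\pi^nx)$ with $\psi\in C_0^\infty(I\times\R^n)$.
\end{itemize}
The solution is transported by a flow $\Phi$ if, for all $s,t\in I$, the measure $|\mu_s|$ is concentrated on the domain of $\Phi(t,s)$ and $\mu_t=\Phi(t,s)_\sharp\mu_s$.
\end{dfn}
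By (i) and the monotone class theorem, $\mu_t$ and $|\mu_t|$ are Borel families, so (ii) makes sense. The solutions considered in \cite{AL} are solutions in this sense. For $s,t\in I$ one has
\begin{equation}\label{integrated}
\int\varphi(t,\cdot)\,d\mu_t-\int\varphi(s,\cdot)\,d\mu_s=\int_s^t\int(\partial_r\varphi+D\varphi[v])\,d\mu_r\,dr\,,
\end{equation}
whenever $\varphi(r,x)=\psi(r,\pi^nx)$ and $\psi$ is $C^1$, bounded, with bounded gradient. For tensor products of test functions this follows from (i) and (iii). The general case follows by density and a cut-off.

A \emph{weight} is a nondecreasing function $\Theta:[1,\infty)\to(0,\infty)$, extended by $\Theta(\infty)=\infty$. The moment condition associated with $\Theta$ is
\begin{equation}\label{moment}\tag{M$_\Theta$}
\int_I\int\Theta(N(x))\,d|\mu_t|(x)\,dt<\infty\,.
\end{equation}
We can now state the main result.

\begin{thm}\label{main}
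Assume {\rm(H)}, {\rm(L)} and {\rm(V)}, with $p<q$. Let $\Theta$ be a weight such that, for large $R$, the quotient $\Theta(R)/R^q$ is nonincreasing and $\Theta(R)/R^m$ is nondecreasing for some $m>p$. Suppose that
\begin{equation}\label{osgood}
\int_1^\infty\frac{\Theta(R)}{R^{q+1}}\,dR=\infty\,.
\end{equation}
Then every complex solution of Liouville's equation that satisfies \eqref{moment} is transported by the flow.
\end{thm}

Condition \eqref{osgood} cannot be weakened. This is so even for probability measures and for systems that satisfy every hypothesis of \cite[Theorem 2.3]{AL} except concentration on a ball.

\begin{thm}\label{sharp}
Let $q>0$, and let $\Theta$ be any weight for which the integral in \eqref{osgood} converges. Then there are a rigged triple, an interval $I\ni0$ and a smooth Hamiltonian $h:\R\times\Z_1\to\R$ with the following properties.
\begin{itemize}
\item[(i)] The field $v=-i\partial_{\bar z}h$ satisfies {\rm(H)}, {\rm(L)} with this $q$, and {\rm(V)} with $p=0$. It is {\rm(GWP)}, $v(t,0)=0$, and
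\begin{equation}\label{lipq}
\|v(t,x)-v(t,y)\|_0\le C(\|x\|_1^q+\|y\|_1^q)\,\|x-y\|_0\,.
\end{equation}
\item[(ii)] Liouville's equation has a probability solution that satisfies \eqref{moment}, with $\mu_0=\delta_0$ and $\mu_t\ne\delta_0$ for some $t\in I$. This solution is narrowly continuous in $\Z_0$, it is concentrated on a fixed ball of $\Z_0$, and $\mu_t(\Z_1)=1$ for every $t$.
\end{itemize}
\end{thm}

The two theorems of \cite{AL} can also be improved without the Hamiltonian structure.

\begin{thm}\label{general}
{\rm(i)} Assume that weak uniqueness holds, and that each $v(t,\cdot)$ is weakly sequentially continuous from $\Z_1$ to $\Z_1'$. Then there is a weight $\Theta$, depending only on $v$ and $I$, such that two probability solutions which satisfy \eqref{moment} and agree at one time coincide. Under {\rm(GWP)} they are transported by the flow.

{\rm(ii)} Assume that $v:\R\times\Z_1\to\Z_0$ is continuous. Assume that \eqref{lipq} holds for $t\in\bar I$, with $q=2$ and with $C$ depending on a bound for $\|x\|_0$ and $\|y\|_0$. Let $\mu$ be a complex solution such that
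\[
\int_I\int(N(x)^2+\|v(t,x)\|_0)\,d|\mu_t|\,dt<\infty\,,
\]
and suppose that $|\mu_t|\,dt$-almost every point $(t,x)$ lies on a strong solution defined on $\bar I$. Then $\mu$ is transported by the flow formed by these solutions.
\end{thm}

Part (ii) extends \cite[Theorem 2.4]{AL} to complex measures. No such extension is possible for \cite[Theorem 2.3]{AL}.

\begin{thm}\label{signed}
There is a time-independent Hamiltonian $h\in C^1(\C^2,\R)$ whose equation is {\rm(GWP)}, and whose Liouville equation has a nonzero signed solution with $\mu_0=0$. This solution has uniformly bounded support and total variation on bounded time intervals. The same phenomenon occurs for a bounded, continuous, time-independent vector field on $\R^2$.
\end{thm}

\begin{remark}\label{rem}
We add some comments on these statements.
\begin{enumerate}
\item For weights with the monotonicity properties of Theorem \ref{main}, the condition \eqref{moment} ensures uniqueness for all systems satisfying (H), (L) and (V) if and only if \eqref{osgood} holds. For instance, $R^q/\log(e+R)$ is sufficient and $R^q/\log^2(e+R)$ is not, the weights being understood for large $R$.
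\item For arbitrary $p$ and $q$, a moment of order $m$ is sufficient as soon as $m\ge q$ and $m>p$. Indeed, one may replace $q$ by $m$ in (L).
\item Applied to Dirac masses, Theorem \ref{main} shows that weak uniqueness follows from (H), (L) and (V).
\item Suppose that the $|\mu_t|$ are concentrated on a closed set $\mathscr C\subset\Z_1'$, and that $\mathscr C\cap\Z_1$ is invariant under the flow. Then (V) is needed only on $\mathscr C$. A typical choice is a closed ball of $\Z_0$, when the charge is conserved.
\item By Theorem \ref{sharp}, no polynomial moment can replace the ball in \cite[Theorem 2.3]{AL}. Taking $q=2$ shows that the second moment in \cite[Theorem 2.4]{AL} cannot be lowered to any smaller order.
\item Bonicatto and Gusev \cite[Section 1]{BG} asked whether, for continuous fields, uniqueness of characteristics implies uniqueness of signed solutions. Theorem \ref{signed} gives a negative answer.
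\item Theorem \ref{sharp} proves optimality within the class defined by (H), (L) and (V), by means of a time-dependent Hamiltonian. We do not claim that \eqref{osgood} is necessary for any particular PDE. For fields that have neither a Lipschitz flow nor weak continuity, we do not relax the ball condition of \cite[Theorem 2.3]{AL}.
\end{enumerate}
\end{remark}

\section{Application to Hamiltonian PDEs}\label{se.ex}
Consider an energy of the form $h(z)=\langle z,Az\rangle_{\Z_0}+h_I(z)$, where $A\ge0$ is self-adjoint, $\Z_1$ is the form domain of $A$, and $h_I$ is $C^2$ on $\Z_1$ with derivatives bounded on bounded sets. Then $v=-i\partial_{\bar z}h$ satisfies (H). Assumption (L) is obtained by solving Duhamel's formula by contraction, in any auxiliary space. The trajectories are the maximal solutions that belong locally to that space.

\begin{example}[Nonlinear Schr\"odinger equation]
Let $i\partial_tu=-\Delta u+\lambda|u|^\alpha u$ on $\R^3$, with $\lambda\in\R$, $2\le\alpha<4$ and $\Z_1=H^1$. Sobolev's inequality gives (H), and (V) with $p=\alpha+1$. The exponents defined by $\frac1\sigma=\frac14-\frac1{2\alpha}$ and $\frac1\rho=\frac13+\frac1{3\alpha}$ form an admissible pair, and $W^{1,\rho}\subset L^{3\alpha}$. Put $X=C_tH^1\cap L^\sigma_tW^{1,\rho}$. On a time interval of length $T$, H\"older's inequality gives
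\[
\big\||u|^\alpha u-|w|^\alpha w\big\|_{L^2_tW^{1,6/5}}\le CT^{1-\alpha/4}(\|u\|_X+\|w\|_X)^\alpha\|u-w\|_X\,.
\]
By the Strichartz estimates \cite{KT}, the Duhamel map is a contraction when $T^{1-\alpha/4}R^\alpha$ is small. So (L) holds with $q=4\alpha/(4-\alpha)$, which exceeds $p$. Theorem \ref{main} applies with $\Theta(R)=R^q/\log(e+R)$. For $\alpha=2$ this is \eqref{nlsmoment}.
\end{example}

\begin{example}[Hartree equation]
Let $i\partial_tu=-\Delta u+\lambda(|x|^{-1}*|u|^2)u$ on $\R^3$, with $\lambda\in\R$ and $\Z_1=H^1$. By Hardy's inequality, the nonlinearity is a bounded trilinear map on $H^1$, and its $L^2$ norm is at most $C\|u\|_{L^2}^2\|u\|_{H^1}$. Thus (L) holds with $q=2$, and (V) holds with $p=1$ on each ball of $L^2$. These balls are invariant. For complex solutions concentrated on such a ball, the second moment required in \cite{AL} can therefore be replaced by the weight $R^2/\log(e+R)$.
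\end{example}

\begin{example}[Klein--Gordon equation]
Consider the $\varphi^4$ equation on $\R^3$ with positive mass, written in complex variables as in \cite[Section 3]{AL}. The space $\Z_1$ corresponds to $(\varphi,\partial_t\varphi)\in H^1\times L^2$. Since $H^1\subset L^6$, the nonlinearity is a bounded trilinear map on $\Z_1$. Hence $q=2$ and $p=3$, and any moment of order greater than $3$ replaces the bounded support assumed in \cite{AL}.
\end{example}

\section{Proof of the main results}\label{se.proof}
A \emph{forward-backward curve} is an absolutely continuous map $(\tau,\gamma):[0,\ell]\to I\times\Z_1'$, with $\ell>0$, such that for a.e.\ $r$
\[
|\dot\tau(r)|=1\,,\qquad\gamma(r)\in\Z_1\,,\qquad\dot\gamma(r)=\dot\tau(r)\,v(\tau(r),\gamma(r))\,.
\]
This class is stable under reversal of the parameter. We say that the curve \emph{follows} a trajectory $u$ if $\gamma=u\circ\tau$ on $[0,\ell]$. The first step reduces Liouville's equation to a question about these curves.

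\begin{prop}\label{transfer}
Let $\Phi$ be a flow such that, for each $s\in I$, the map $(r,x)\mapsto\Phi(s,r)x$ is Borel and has a Borel domain. Let $\mu$ be a complex solution, and let $W:I\times\Z_1'\to[0,\infty]$ be a Borel function with $\int_I\int W\,d|\mu_t|\,dt<\infty$. Suppose that every forward-backward curve with $\int_0^\ell W(\tau,\gamma)\,dr<\infty$ follows a trajectory. Then $\mu$ is transported by $\Phi$.
\end{prop}
\begin{proof}
We may assume that $\mu$ is real. Fix $s<t$ in $I$.

\step{A stationary solution} On $H=\R^2\times\Z_1'$ define the finite signed measure
\[
\bar\mu=\int_s^t(\delta_{(r,0)}+\delta_{(r,1)})\otimes\mu_r\,dr+\int_0^1(\delta_{(s,k)}\otimes\mu_s+\delta_{(t,k)}\otimes\mu_t)\,dk\,.
\]
It lies above the boundary of the rectangle $[s,t]\times[0,1]$. Let $b(r,k,x)$ be equal to
\[
(1,0,v(r,x)),\qquad(0,1,0),\qquad(-1,0,-v(r,x)),\qquad(0,-1,0)
\]
above the open bottom, right, top and left sides respectively, and to $0$ elsewhere. Let $F$ be a bounded $C^1$ function of finitely many coordinates, with bounded gradient. Use \eqref{integrated} on the horizontal sides and the fundamental theorem of calculus on the vertical ones. The eight boundary terms cancel, so $\int DF[b]\,d\bar\mu=0$.

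Write $\bar\mu=\sigma\nu$, where $\nu=|\bar\mu|$ and $\sigma=\pm1$ is Borel. If $\nu=0$, then $\mu_s=\mu_t=0$. Otherwise we normalize $\nu$. It is a stationary probability solution of the continuity equation for the field $\sigma b\in L^1(\nu)$. Theorem \ref{super} gives a probability measure $\eta$ on the integral curves $(\tau,\kappa,\gamma):[0,1]\to H$ of $\sigma b$, all of whose time marginals equal $\nu$.

\step{The curves} By Fubini's theorem, $\eta$-almost every curve has the following properties. It satisfies $\tau\in[s,t]$, and $\dot\tau\in\{0,\pm1\}$ and $\dot\gamma=\dot\tau\,v(\tau,\gamma)$ a.e. Moreover, on the set $S=\{\dot\tau\ne0\}$ we have $\gamma\in\Z_1$ a.e.\ and $\int_SW(\tau,\gamma)<\infty$. If $|S|=0$, then $(\tau,\gamma)$ is constant. If $|S|>0$, use $|S\cap[0,r]|$ as a new parameter. The curve $(\tau,\gamma)$ becomes a forward-backward curve with the same range and with $\int W<\infty$. So it follows a trajectory.

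\step{Conclusion} Take $t_0\in I$ and a bounded Borel function $f$ on $\Z_1'$. Put $G(r,x)=f(\Phi(t_0,r)x)$ where this is defined, and $G(r,x)=0$ elsewhere. Then $G(\tau,\gamma)$ is constant along $\eta$-almost every curve. The marginals at $r=0$ and $r=1$ agree, so
\[
0=\int\big[G(\tau,\gamma)\,\kappa\big]_{r=0}^{r=1}\,d\eta=\int\int_0^1G(\tau,\gamma)\,\dot\kappa\,dr\,d\eta=\int G\,b_2\,\sigma\,d\nu\,,
\]
where $b_2$ is the second component of $b$. This means that $\int G(t,\cdot)\,d\mu_t=\int G(s,\cdot)\,d\mu_s$.

With $t_0=s$, we find that $\mu_s$ is the image under $\Phi(s,t)$ of the restriction of $\mu_t$ to the domain of that map. Hence $|\mu_s|$ is concentrated on the domain of $\Phi(t,s)$. With $t_0=t$ we obtain the symmetric statement, and the proposition follows.
\end{proof}

The next lemma is the only place where (H) is used. It is a version of the duality argument of \cite{LZ} that needs no differentiability of the flow.

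\begin{lm}\label{dual}
Assume {\rm(H)} and {\rm(L)}. If $R\ge1$, $x,y\in B_R$, $s,t\in I$ and $|t-s|\le c(2LR)^{-q}$, then
\begin{equation}\label{weaklip}
\|\Phi(t,s)x-\Phi(t,s)y\|_{-1}\le L\|x-y\|_{-1}\,.
\end{equation}
\end{lm}
\begin{proof}
Let $\|\xi\|_1\le1$ and $x_\theta=x+\theta(y-x)$. The function $f(\theta)=\omega(\Phi(t,s)x_\theta,\xi)$ is Lipschitz on $[0,1]$. Fix $\theta<1$ and a small $\varepsilon>0$. For $r$ between $s$ and $t$, put
\[
u(r)=\Phi(r,s)x_\theta\,,\qquad a(r)=\Phi(r,s)x_{\theta+\varepsilon}-u(r)\,,\qquad b(r)=\Phi(r,t)(u(t)+\varepsilon\xi)-u(r)\,.
\]
Both $u(t)$ and $u(t)+\varepsilon\xi$ lie in $B_{2LR}$. So (L) gives $\|a(r)\|_1\le L\varepsilon\|y-x\|_1$ and $\|b(r)\|_1\le L\varepsilon$.

The curves $a$ and $b$ are continuous in $\Z_1$ and $C^1$ in $\Z_1'$. Therefore
\[
\frac{d}{dr}\omega(a,b)=\omega\big(v(r,u+a)-v(r,u),b\big)-\omega\big(v(r,u+b)-v(r,u),a\big)\,.
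\]
By (H), the right side is $O(\varepsilon^2)$ uniformly in $r$, and it is $o(\varepsilon^2)$ for each $r$. Dominated convergence gives $\omega(a(t),b(t))=\omega(a(s),b(s))+o(\varepsilon^2)$. In other words,
\[
\varepsilon\big(f(\theta+\varepsilon)-f(\theta)\big)=\varepsilon\,\omega(y-x,b(s))+o(\varepsilon^2)\,.
\]
Hence $|f'|\le L\|y-x\|_{-1}$ a.e. We conclude by integrating in $\theta$ and taking the supremum over $\xi$.
\end{proof}

Until the end of the proof of Theorem \ref{main}, we assume its hypotheses. We decrease $c$ so that (L) and \eqref{weaklip} both hold for $|t-s|\le T(R):=cR^{-q}$. We fix a forward-backward curve, put $n(r)=N(\gamma(r))$, and assume that $\int_0^\ell n^m<\infty$. The sets
\[
E_R=\{r\in[0,\ell]:n(r)\le R\}
\]
are closed. For $a\in E_R$ and $|b-a|\le T(R)$, we measure the deviation of the curve from the flow by
\[
d(a,b)=\|\gamma(b)-\Phi(\tau(b),\tau(a))\gamma(a)\|_{-1}\,.
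\]
Estimating the two displacements from $\gamma(a)$ by (V), we get for $a<b$
\begin{equation}\label{basic}
d(a,b)\le C_v\int_a^b(n^p+L^pR^p)\,dr\,.
\end{equation}
The next lemma shows that the deviation is created only during the excursions out of $B_R$.

\begin{lm}\label{gap}
Let $a\in E_R$ and $0<b-a\le T(LR)$. Let $(a_i,b_i)$ be the connected components of $(a,b)\setminus E_R$. Then $a_i\in E_R$ and
\[
d(a,b)\le L\sum_id(a_i,b_i)\,.
\]
\end{lm}
\begin{proof}
Let $E=E_R\cap[a,b]$ and $b'=\max E$. For $r\in E$ put $g(r)=\Phi(\tau(b),\tau(r))\gamma(r)$. If $r<r'$ are in $E$, then $\gamma(r')$ and $\Phi(\tau(r'),\tau(r))\gamma(r)$ both belong to $B_{LR}$. So \eqref{weaklip} gives
\begin{equation}\label{gincr}
\|g(r')-g(r)\|_{-1}\le L\,d(r,r')\,.
\end{equation}
Extend $g$ affinely across the components of $[a,b']\setminus E$. By \eqref{basic} and \eqref{gincr}, the extension is absolutely continuous in $\Z_1'$. A dominating function is $L$ times the integrand of \eqref{basic}, replaced by its mean on each component.

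At a.e.\ $r\in E$, the functions $g$, $\tau$ and $\gamma$ are differentiable, $\dot\gamma=\dot\tau v$, and $r$ is a limit of points $r'>r$ of $E$. The trajectory through $(\tau(r),\gamma(r))$ has velocity $v(\tau(r),\gamma(r))$ at that point. Hence $d(r,r')=o(r'-r)$, and \eqref{gincr} gives $\dot g(r)=0$.

It follows that $g(b')-g(a)$ is the sum of the increments $g(b_i)-g(a_i)$ over the components contained in $(a,b')$. Finally,
\[
d(a,b)\le d(b',b)+\|g(b')-g(a)\|_{-1}\,,
\]
and $(b',b)$ is the remaining component when $b'<b$. A last use of \eqref{gincr} ends the proof.
\end{proof}

Each application of Lemma \ref{gap} costs a factor $L$. We apply it on widely separated scales, so that the total cost is a small power of the top scale. Set
\[
\delta=\tfrac12(m-p)\,,\qquad K=L^{1/\delta}\,,\qquad\varepsilon_0=c(LK)^{-q}\,.
\]
Below, $C$ denotes constants that depend only on $C_v$, $L$ and $p$.

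\begin{lm}\label{short}
Let $1\le\rho\le R$. Let $J\subset[0,\ell]$ be a compact interval such that
\[
|J|\le\varepsilon_0\rho^{-q}\qquad\text{and}\qquad\int_J\min(n,R)^q\le\varepsilon_0\,.
\]
Then $d(a,b)\le CR^{-\delta}\int_Jn^m$ for all $a\in J\cap E_\rho$ and all $b\in J$.
\end{lm}
\begin{proof}
By symmetry we may take $b>a$. Put $\rho_j=\min(K^j\rho,R)$, and let $j_*$ be the first index with $\rho_{j_*}=R$. Then $j_*\le1+\log R/\log K$. We have $|J|\le T(L\rho_0)$, and Chebyshev's inequality gives
\[
|J\setminus E_{\rho_j}|\le\varepsilon_0\rho_j^{-q}=T(LK\rho_j)\le T(L\rho_{j+1})\,.
\]
We may therefore apply Lemma \ref{gap} to $(a,b)$ at level $\rho_0$, then to each component of $(a,b)\setminus E_{\rho_0}$ at level $\rho_1$, and so on up to level $R$. This yields
\[
d(a,b)\le L^{j_*+1}\sum_id(a_i,b_i)\,,
\]
where the $(a_i,b_i)$ are now the components of $(a,b)\setminus E_R$. On these components $n>R$. So \eqref{basic} bounds the sum by $CR^{p-m}\int_Jn^m$. It remains to note that $L^{j_*+1}\le L^2R^\delta$ and $p-m=-2\delta$.
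\end{proof}

\begin{prop}\label{path}
Put $F(R)=\int_0^\ell\min(n,R)^q\,dr$. If $\int_0^\ell n^m<\infty$ and
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\frac{F(R)}{\log R}=0\,,
\end{equation}
then the curve follows a trajectory.
\end{prop}
\begin{proof}
Choose $r_0$ with $\gamma(r_0)\in\Z_1$, and let $u$ be the trajectory through $(\tau(r_0),\gamma(r_0))$. By symmetry it is enough to consider parameters larger than $r_0$.

\step{Comparison with $u$} Suppose that $\tau([r_0,r_1])\subset J_u$. Let $M\ge1$ bound $\|u\|_1$ on this compact set, and put $e(r)=\|\gamma(r)-u(\tau(r))\|_{-1}$. For $R>M$ let
\[
n_R=\min(\max(n,M),R)\,.
\]
Cut $[r_0,r_1]$ into at most $k_R=1+(M^q\ell+F(R))/\varepsilon_0$ intervals $J=[\alpha,\beta]$ such that $\int_Jn_R^q\le\varepsilon_0$. We claim that on each of them
\begin{equation}\label{onestep}
e(\beta)\le L\,e(\alpha)+CR^{-\delta}\int_Jn^m\,.
\end{equation}
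The lower semicontinuous function $n_R$ attains its minimum $\rho\in[M,R]$ on $J$ at some point $a$, and $|J|\le\varepsilon_0\rho^{-q}$.

If $\rho=R$, then $n\ge R>M$ on $J$. In this case (V) gives
\[
e(\beta)\le e(\alpha)+2C_v\int_Jn^p\le e(\alpha)+2C_vR^{-2\delta}\int_Jn^m\,.
\]
If $\rho<R$, then $a\in E_\rho$. Let $\tilde u$ be the trajectory through $(\tau(a),\gamma(a))$. On $\tau(J)$, both $u$ and $\tilde u$ stay in $B_{L\rho}$, and $|J|\le T(L\rho)$. By \eqref{weaklip},
\[
e(\beta)\le d(a,\beta)+L\|\tilde u(\tau(\alpha))-u(\tau(\alpha))\|_{-1}\le d(a,\beta)+L\,d(a,\alpha)+L\,e(\alpha)\,.
\]
Lemma \ref{short} now gives \eqref{onestep}.

Since $e(r_0)=0$, iteration of \eqref{onestep} gives $e(r_1)\le CL^{k_R}R^{-\delta}\int_0^\ell n^m$. By \eqref{liminf}, we have $k_R=o(\log R)$ along a sequence $R\to\infty$. Therefore $e(r_1)=0$.

\step{Absence of blow-up} Suppose that there is a first $r_*>r_0$ with $\tau(r_*)\notin J_u$. On $[r_0,r_*)$ we have $\gamma=u\circ\tau$. So (L) forces
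\[
c\,n(r)^{-q}<|\tau(r_*)-\tau(r)|\le r_*-r\,.
\]
It follows that $F(R)\ge cq\log R-O(1)$, which contradicts \eqref{liminf}.
\end{proof}

\pfof{\ref{main}}
We first check the measurability required in Proposition \ref{transfer}. Suppose that $\Phi(s,r)x$ is defined. Applying (L) finitely many times along the trajectory, we see that $\Phi(s,r)$ is defined and Lipschitz near $x$ in $\Z_1$. Moreover, as $(r',x')\to(r,x)$,
\[
\|\Phi(r,r')x'-x\|_1\le L\|x'-\Phi(r',r)x\|_1\to0\,.
\]
So $(r,x)\mapsto\Phi(s,r)x$ is continuous on an open subset of $I\times\Z_1$.

We apply Proposition \ref{transfer} with $W=\Theta\circ N$. After changing $\Theta$ on a bounded interval, we may assume that the two monotonicity properties hold on $[1,\infty)$. In particular $\Theta$ is continuous. Let a forward-backward curve satisfy $\int\Theta(n)<\infty$. Then $\int n^m<\infty$, and by Proposition \ref{path} it only remains to prove \eqref{liminf}.

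Write $\Theta(S)/S^q=\vartheta((S,\infty])$, where $\vartheta$ is a finite positive measure on $(1,\infty]$. Fubini's theorem and the bound $\Theta(S)\le\Theta(n)(S/n)^m$ for $S\le n$ give
\[
\int(F(R)-F(1))\,d\vartheta(R)=\int_0^\ell\int_1^{n(r)}q\,\Theta(S)\,\frac{dS}{S}\,dr\le\frac qm\int_0^\ell\Theta(n)\,dr<\infty\,.
\]
On the other hand, $\int\log R\,d\vartheta(R)=\int_1^\infty\Theta(S)S^{-q-1}dS=\infty$. Hence no bound $F(R)\ge\varepsilon\log R$ with $\varepsilon>0$ can hold for all large $R$. This is \eqref{liminf}.

For item 4 of Remark \ref{rem}, take $W=\infty$ outside $\mathscr C$. The curves then stay in $\mathscr C$. We have used (V) only along these curves and along trajectories that meet them. \hfill$\square$

\pfof{\ref{sharp}}
We use a chain of modes in which each mode is switched on by the next one, so that an excitation arrives from infinity. A sparse set of barriers prevents finite-energy data from sending an excitation the other way. The recursion is modelled on Bennett's reversible pebble game \cite{Ben}.

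\step{The schedule} The hypothesis implies $\sum_k2^{-qk}\Theta(2^{k+2})<\infty$. Hence there is an infinite set $\mathcal B\subset\N=\{0,1,\dots\}$ so sparse that
\begin{equation}\label{sparse}
\sum_{k\ge0}4^{\kappa(k)}2^{-qk}\Theta(2^{k+2})<\infty\,,\qquad\text{where }\kappa(k)=\#(\mathcal B\cap[0,k))\,.
\end{equation}
Put $\Lambda_k=2\sum_{i\ge k}4^{\kappa(i)-\kappa(k)}2^{-qi}$. A \emph{block} of level $k$ is an oriented closed interval of length $\Lambda_k$. Read along its orientation, it is cut into blocks of level $k+1$ and two \emph{moves} of level $k$, each of length $2^{-qk}$, as follows.
\begin{itemize}
\item If $k\notin\mathcal B$, it consists of three pieces: a block with the same orientation, a \emph{writing} move, and an \emph{erasing} move.
\item If $k\in\mathcal B$, it consists of two consecutive halves. Each half has three pieces: a block with the same orientation, a writing move, and a block with the opposite orientation.
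\end{itemize}
Start from the positively oriented block $[0,\Lambda_0]$ of level $0$, and let $I=(-1,\Lambda_0+1)$. There are $2\cdot4^{\kappa(k)}$ moves of level $k$. The moves have disjoint interiors and total length $\Lambda_0$.

Each move $J$ of level $k$ has a \emph{control} $i$ and a \emph{target} $j$. We take $(i,j)=(k+1,k)$ for a writing move and $(i,j)=(k,k+1)$ for an erasing move. Choose a smooth function $c_J$ of constant sign, supported in the interior of $J$, with $|c_J|\le C2^{(q+1)k}$. We require its integral, taken along the orientation of the block that $J$ was cut from, to be $2^j$ for a writing move and $-2^j$ for an erasing move.

\step{The Hamiltonian} Let $\Z_0=\ell^2(\N,\C)$ and $\|z\|_{\pm1}^2=\sum_ka_k^{\pm1}|z_k|^2$, with $a_k=2^{(q+3)k}$. Write $\sqrt{a_k}\,z_k=Q_k+iP_k$, so that $\|z\|_1^2=\sum_k(Q_k^2+P_k^2)$. Let $\phi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
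\[
h(t,z)=\sum_J\frac{2^{i+1}}{a_j}\,c_J(t)\,\phi(2^{-i}Q_i)\,\sin(2^{-i}P_j)\,,
\]
where $i$ and $j$ are the control and the target of $J$. On each ball of $\Z_1$ the sum is finite, so $h$ is smooth. For $t\in J$ the equations of motion are
\begin{equation}\label{motion}
\begin{aligned}
\dot Q_j&=c_J(t)\,\phi(2^{-i}Q_i)\cos(2^{-i}P_j)\,,\\
\dot P_i&=-\frac{a_i}{a_j}\,c_J(t)\,\phi'(2^{-i}Q_i)\sin(2^{-i}P_j)\,,
\end{aligned}
\end{equation}
and the other coordinates are at rest. For $t$ outside the moves, $v=0$.

Let $k$ be the level of $J$. Then $\|v\|_{-1}\le C|c_J|/a_k\le C$. The differential $Dv$ has norm at most $C2^{qk}$, both on $\Z_1$ and on $\Z_0$, and it vanishes unless $\|z\|_1\ge2^{k-1}$. Hence $\|Dv(t,z)\|\le C\|z\|_1^q$ on both spaces. This proves (H), (V) and \eqref{lipq}. Since $v(t,0)=0$, the Cauchy--Lipschitz theorem and Gronwall's lemma give (L).

Given $R$, choose $k\in\mathcal B$ with $2^k\ge R$, and keep only the terms of $h$ with control $i\le k$. There is no erasing move of level $k$, so these terms involve only $z_0,\dots,z_k$. The truncated system is globally Lipschitz, and it leaves the other modes unchanged. The discarded terms vanish, together with their derivatives, as long as $Q_i\le R$ for all $i>k$. Consequently, every solution of the truncated system that starts in $B_R$ solves the full system. Every weak solution that stays in $B_R$ solves the truncated one. This proves (GWP).

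\step{Singular solutions} For each $k\in\mathcal B$, choose the first or the second half at random, independently and with equal probabilities. Declare the block of level $0$ \emph{active}. In an active block of level $k\notin\mathcal B$, all three pieces are active. In an active block of level $k\in\mathcal B$, the three pieces of the chosen half are active. Everything else is inactive. Let $\gamma(t)$ have coordinates $P_k=0$ and
\[
Q_k(t)=\sum_{J\text{ active, with target }k}\ \int_{-\infty}^tc_J\,.
\]
An active block of level $k$ contains exactly one active move with target $k$. So $Q_k$ increases by $2^k$ across it, along its orientation. Now cross the three active pieces of an active block of level $k$. The coordinate $Q_{k+1}$ rises from $0$ to $2^{k+1}$ on the first piece, equals $2^{k+1}$ on the second, and returns to $0$ on the third. It vanishes outside the interiors of such triples of pieces. In particular, $0\le Q_k\le2^k$ everywhere, $Q_k=0$ at the starting point of each block of level $k$, and $Q_k=0$ on the inactive blocks of level $k$.

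Therefore, during any move with control $i$, we have $Q_i=2^i$ if the move is active and $Q_i=0$ if it is not. For writing moves this is the description of $Q_{k+1}$ just given. An erasing move is active exactly when its block is active, and it then comes after the active writing move of that block. Hence \eqref{motion} holds on every move.

Since $\sum_ka_k^{-1}\sup|\dot Q_k|<\infty$, the curve $\gamma$ is $C^1$ in $\Z_1'$. Since $\sum_k4^k/a_k<\infty$, it is continuous and uniformly bounded in $\Z_0$. In the interior of a move of level $k$ we have $Q_i=0$ for $i\ge k+2$, and so $N(\gamma)\le2^{k+2}$. Thus $\dot\gamma=v(t,\gamma)$ a.e. By \eqref{sparse}, $\int_I\Theta(N(\gamma))\,dt$ is bounded by a constant that does not depend on the random choices. Finally, $\gamma(t)=0$ for $t\le0$, and $\gamma(t)=(1,0,0,\dots)$ for $t\ge\Lambda_0$.

Let $\mu_t$ be the law of $\gamma(t)$. By the chain rule it solves Liouville's equation. It remains to check that $\mu_t(\Z_1)=1$ for every $t$. A given $t$ is interior to at most one block of level $k$. That block is active with probability $2^{-\kappa(k)}$, which tends to $0$. So, almost surely, there is a $k$ such that $t$ is interior to no active block of level $k$ or higher. Then $Q_i(t)=0$ for all $i>k$, and $\gamma(t)\in\Z_1$. \hfill$\square$

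\pfof{\ref{general}}
(i) Put $w(R)=1+\sup\{\|v(t,x)\|_{-1}:t\in I,\ x\in B_R\}$ and $w(\infty)=\infty$. Let $\|\cdot\|_*$ be a norm on $\Z_1'$ that induces the weak topology on bounded sets. Let $I_k$ be compact intervals increasing to $I$. By an integral curve we mean an absolutely continuous solution $\gamma:\bar I\to\Z_1'$ of $\dot\gamma=v(t,\gamma)$.

We claim that for each $k\ge1$ there is $\delta_k>0$ with the following property. If two integral curves agree at some point of $I_k$, and both satisfy
\begin{equation}\label{tail}
\int_{\{N(\gamma)>k\}}w(N(\gamma))\,dt\le\delta_k\,,
\end{equation}
then they are at distance at most $1/k$ in $\|\cdot\|_*$ throughout $\bar I$.

If not, take a sequence of pairs that violate the conclusion, with $2^{-j}$ in place of $\delta_k$. These curves satisfy $\|\gamma^j(t)-\gamma^j(t')\|_{-1}\le w(k)|t-t'|+2^{-j}$, and they meet $B_k$ for large $j$. By Ascoli's theorem, a subsequence of the pairs converges uniformly in $\|\cdot\|_*$. By the Borel--Cantelli lemma, for a.e.\ $t$ we have $\gamma^j(t)\in B_k$ for large $j$. For such $t$ the convergence is weak in $\Z_1$. We can now pass to the weak limit in Duhamel's formula. The times with $N(\gamma^j)>k$ contribute at most $2^{-j}$, and dominated convergence handles the others. The two limits are distinct weak solutions that agree at a point of $I_k$. This contradiction proves the claim.

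Set $\Theta(R)=w(R)\big(1+\sum_{1\le k<R}k/\delta_k\big)$. An integral curve with $\int_I\Theta(N(\gamma))<\infty$ satisfies \eqref{tail} for all large $k$. So two such curves that agree at a time $s\in I$ coincide. By Theorem \ref{super}, two probability solutions satisfying \eqref{moment} are the marginals of measures $\eta_1,\eta_2$ carried by a Borel set of such curves. Evaluation at $s$ is injective on this set. If the two solutions agree at time $s$, then Theorem \ref{LS} gives $\eta_1=\eta_2$. Under (GWP), each of these curves coincides with the global strong solution through any of its points that lies in $\Z_1$. The last assertion follows.

(ii) The strong solutions on $\bar I$ form a closed subset $\mathscr S$ of $C(\bar I,\Z_1)$. Their graphs are disjoint, by \eqref{lipq} and Gronwall's lemma. So the continuous map $(t,u)\mapsto(t,u(t))$ is injective on $I\times\mathscr S$. By Theorem \ref{LS}, its image $\mathscr O$ is Borel, and $\mathscr S$ defines a flow on $\mathscr O$ with the measurability required in Proposition \ref{transfer}.

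Take $W=N^2+\|v\|_0$ on $\mathscr O$, and $W=\infty$ elsewhere. A forward-backward curve with $\int W<\infty$ meets the graph of some $u\in\mathscr S$. It is absolutely continuous, hence bounded, in $\Z_0$. The function $e=\|\gamma-u\circ\tau\|_0$ vanishes at some point and satisfies
\[
|\dot e|\le C\big(\|\gamma\|_1^2+\|u\circ\tau\|_1^2\big)\,e\,.
\]
The coefficient is integrable, so $e=0$. Proposition \ref{transfer} concludes the proof. \hfill$\square$

\pfof{\ref{signed}}
As in \cite{BG}, we start from a Lipschitz function $\tau:\R\to\R$ that is monotone on no interval. One may take $\tau'=1_A-1_{\R\setminus A}$, where $A$ and its complement meet every interval in positive measure. We then build a continuous field whose trajectories have a forward-backward curve as an envelope.

\step{A planar field} Let $\chi:\R\to[0,1]$ be continuous and compactly supported, with $\chi^{-1}(1)=[0,1]$. Put
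\[
w(\theta,\xi)=1-\frac{\chi(\xi)}{1+(\theta-\tau(\xi))^2}\,,\qquad X(\theta,\xi)=\int_0^\xi w(\theta,\xi')\,d\xi'\,.
\]
The function $w\ge0$ vanishes exactly on $\Sigma=\{(\tau(\xi),\xi):0\le\xi\le1\}$. The function $X$ is $C^1$ and strictly increasing in $\xi$. Both $X-\xi$ and $\partial_\theta X$ are bounded. Hence $(\theta,\xi)\mapsto(\theta,X(\theta,\xi))$ is a homeomorphism of $\R^2$. The formula $b(\theta,X(\theta,\xi))=\partial_\theta X(\theta,\xi)$ therefore defines a bounded continuous function $b$. Let $V=(1,b)$.

The curves $\xi=\mathrm{const}$ are integral curves of $V$, and we claim that there are no others. Write an integral curve as $\theta\mapsto(\theta,X(\theta,\xi(\theta)))$, with $\xi(\cdot)$ continuous. Let $S$ be the closed set of those $\theta$ for which $(\theta,\xi(\theta))\in\Sigma$. Off $S$, the implicit function theorem shows that $\xi(\cdot)$ is $C^1$ with $w\dot\xi=0$. So it is locally constant there.

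Suppose that $S$ contains two points. If $(\alpha,\beta)$ is a component of the complement of $S$ lying between them, then $\xi(\alpha)=\xi(\beta)$. This gives $\alpha=\tau(\xi(\alpha))=\tau(\xi(\beta))=\beta$, which is absurd. So $S$ contains an interval. On it $\tau(\xi(\theta))=\theta$, so $\xi(\cdot)$ is strictly monotone, and $\tau$ is monotone on its image. This is again impossible. Thus $S$ has at most one point, and $\xi(\cdot)$ is constant. We denote the flow of $V$ by $\Psi_t$.

\step{A signed solution} Since $w=0$ on $\Sigma$, the Lipschitz curve $Y(\xi)=(\tau(\xi),X(\tau(\xi),\xi))$ satisfies $Y'=\tau'\,V(Y)$ a.e.\ on $[0,1]$. Let $\nu$ be the image under $Y$ of the signed measure $\tau'(\xi)\,d\xi$ on $[0,1]$. Then
\[
\int V\cdot\nabla\varphi\,d\nu=\varphi(Y(1))-\varphi(Y(0))
\]
for every test function $\varphi$. Differentiation in $t$ now shows that
\[
\mu_t=\nu-(\Psi_t)_\sharp\nu+\int_0^t\big(\delta_{\Psi_rY(1)}-\delta_{\Psi_rY(0)}\big)\,dr
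\]
solves Liouville's equation for $V$, with $\mu_0=0$. The measure $\nu$ gives no mass to any single orbit. Hence $\mu_t$ gives mass $t$ to the orbit $\xi=1$, and $\mu_t\ne0$ for $t\ne0$.

\step{A Hamiltonian extension} Let $b_\epsilon$ be the standard mollification of $b$ at scale $\epsilon$, with $b_0=b$. Then $|\nabla b_\epsilon|+|\partial_\epsilon b_\epsilon|\le C/\epsilon$. Put $\epsilon(s)=1/\log(e+s^{-2})$ and $\epsilon(0)=0$, so that $|s\epsilon'(s)|\le2\epsilon(s)^2$. For $z=y+i\zeta\in\C^2$ define
\[
h(z)=2\zeta_1+2\zeta_2\,b_{\epsilon(\zeta_2)}(y)\,.
\]
This function is continuous, and it is smooth where $\zeta_2\ne0$. There, the equations of motion give
\[
\dot y_1=1\,,\qquad\dot y_2=b_{\epsilon(\zeta_2)}(y)+O(\epsilon(\zeta_2))\,,\qquad|\dot\zeta|\le C|\zeta_2|\log(e+\zeta_2^{-2})\,.
\]
So $h$ is $C^1$, and on $\{\zeta_2=0\}$ the equations reduce to $\dot y=V(y)$, $\dot\zeta=0$. By Osgood's criterion, along any solution $\zeta_2$ either vanishes identically or never vanishes. In both cases the solution is unique. It is global because the field grows at most linearly. For a continuous field in finite dimension, uniqueness implies continuous dependence, so (GWP) holds. The measures $\mu_t$, placed on the plane $\zeta=0$, form the required solution. \hfill$\square$

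\appendix
\section{Measure theoretical tools}
We use the superposition principle in the following form.

\begin{thm}\label{super}
Let $H$ be a real separable Hilbert space with a fixed orthonormal basis, $J$ a bounded open interval, and $b:J\times H\to H$ a Borel field. Let $(\nu_r)_{r\in J}$ be a Borel family of probability measures with $\int_J\int\|b\|\,d\nu_r\,dr<\infty$. Assume that
\[
\int F\,d\nu_{r_2}-\int F\,d\nu_{r_1}=\int_{r_1}^{r_2}\int DF[b]\,d\nu_r\,dr\qquad(r_1,r_2\in J)
\]
for every bounded $C^1$ function $F$ of finitely many coordinates with bounded gradient. Then there is a Borel probability measure $\eta$ on $C(\bar J,H)$ that is concentrated on the absolutely continuous solutions of $\dot\Gamma=b(r,\Gamma)$, and whose marginal at each $r\in J$ is $\nu_r$.
\end{thm}
This is \cite[Theorem 7.1]{AT}, applied through the embedding $H\subset\R^\infty$; see also \cite[Proposition 4.1]{AL}. That theorem gives curves that solve the equation coordinate by coordinate. By Fubini's theorem, almost every such curve satisfies $\int_J\|b(r,\Gamma)\|\,dr<\infty$ and lies in $H$ at a fixed time. It is therefore absolutely continuous in $H$.

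\begin{thm}[Lusin--Souslin, {\cite[Theorem 15.1 and Corollary 15.2]{Kec}}]\label{LS}
Let $f$ be a Borel map between Polish spaces that is injective on a Borel set $A$. Then $f(A)$ is Borel, and $f$ is a Borel isomorphism from $A$ onto $f(A)$.
\end{thm}

\begin{thebibliography}{99}
\bibitem{AB} L.~Ambrosio and P.~Bernard, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, \emph{Rend. Lincei Mat. Appl.} 19 (2008), 237--245.
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.
\bibitem{AT} L.~Ambrosio and D.~Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014), 1179--1234.
\bibitem{AFS} Z.~Ammari, S.~Farhat and V.~Sohinger, Almost sure existence of global solutions for general initial value problems, \emph{Adv. Math.} 453 (2024), 109805.
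\bibitem{AL} Z.~Ammari and Q.~Liard, On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 723--748. Statements are numbered as in arXiv:1602.06716.
\bibitem{ALR} Z.~Ammari, Q.~Liard and C.~Rouffort, On well-posedness for general hierarchy equations of Gross--Pitaevskii and Hartree type, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 845--900.
\bibitem{AN} Z.~Ammari and F.~Nier, Mean field propagation of infinite-dimensional Wigner measures with a singular two-body interaction potential, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 14 (2015), 155--220.
\bibitem{Ben} C.~H.~Bennett, Time/space trade-offs for reversible computation, \emph{SIAM J. Comput.} 18 (1989), 766--776.
\bibitem{BG} P.~Bonicatto and N.~A.~Gusev, Non-uniqueness of signed measure-valued solutions to the continuity equation in presence of a unique flow, \emph{Rend. Lincei Mat. Appl.} 30 (2019); arXiv:1809.10216.
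\bibitem{Bre} A.~Bressan, \emph{Hyperbolic systems of conservation laws}, Oxford University Press, 2000.
\bibitem{CHS} X.~Chen, J.~Holmer and S.~Shen, Uniqueness of global weak solutions for the defocusing energy-critical NLS, arXiv:2611.14175.
\bibitem{CS} R.~Colombo and M.~Sorella, On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields, arXiv:2612.02149.
\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{LZ} Y.~Luo and J.~Zheng, Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\mathbb T^3)$, arXiv:2610.34733.
\bibitem{MS} S.~Montgomery-Smith, Conditions implying regularity of the three dimensional Navier--Stokes equation, \emph{Appl. Math.} 50 (2005), 451--464.
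\bibitem{Smi} S.~K.~Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, \emph{St. Petersburg Math. J.} 5 (1994), 841--867.
\end{thebibliography}
\end{document}
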